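\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W_0^{1,p}}
\newcommand{\Sp}{\mathbb{S}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{On the Payne--P\'olya--Weinberger problem\\ for the $p$-Laplacian in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest possible ratio $\lambda_2/\lambda_1$ of the first two Dirichlet eigenvalues of the $p$-Laplacian among bounded domains of $\R^N$. For $p=2$ it is attained by the ball. We prove that this is false for every $p\in(1,2)$ in all sufficiently high dimensions: the supremum of $\lambda_2/\lambda_1-1$ has the exact order $N^{-p/2}$, whereas the ball gives $O(1/N)$. The counterexamples are perforated balls, and for $p\leq 3/2$ a spherical shell suffices. For $p\geq2$ we show that the supremum equals $(2p+o(1))/N$ and that the ball has the same asymptotics. The upper bounds extend to the first $N+1$ variational eigenvalues.
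\end{abstract}

\section{Introduction}

This article deals with the first two eigenvalues $\lambda_1(\Omega)<\lambda_2(\Omega)$ of the problem
\begin{equation}\label{EV}
\tag{$EV$}
\left\{
\begin{aligned}
-\Delta_p v&=\lambda|v|^{p-2}v &&\text{in }\Omega,\\
v&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^N$, $N\geq2$, is a bounded domain, $p>1$, and $\Delta_pv:=\operatorname{div}(|\nabla v|^{p-2}\nabla v)$.

In the linear case $p=2$, Payne, P\'olya and Weinberger \cite{PPW} discovered that $\lambda_2/\lambda_1$ is bounded independently of the domain, and they conjectured that in the plane the disc is extremal. The $N$-dimensional form of their bound is $\lambda_2/\lambda_1\leq1+4/N$, see \cite{Th}. Ashbaugh and Benguria \cite{AB} proved the conjecture in all dimensions:
\begin{equation}\label{PPW}
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}\leq\frac{\lambda_2(B_N)}{\lambda_1(B_N)},
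\end{equation}
where $B_N$ is the unit ball of $\R^N$. The right-hand side of \eqref{PPW} equals $1+(4+o(1))/N$, so the original bound is asymptotically sharp.

The nonlinear problem was taken up by Fleckinger, Harrell and de Th\'elin \cite{FHT}. They showed that
\begin{equation}\label{FHT}
\frac{\lambda_2}{\lambda_1}\leq1+C_pN\Big(\frac p{N-p}\Big)^p \quad\text{if } p\leq2,\ N>p,
\qquad
\frac{\lambda_2}{\lambda_1}\leq k_p+C_pN^{-p/2}\quad\text{if } p\geq2,
\end{equation}
where $k_p=2^{(p-2)/2}p^{2-p}(p-1)^{p-1}$, and they asked how sharp these estimates are. The first bound is $1+O(N^{1-p})$, and for $p>2$ the second one does not tend to $1$ as $N\to\infty$. The recent works \cite{CH,YZ} concern the opposite question of bounding $\lambda_2-\lambda_1$ from below on convex domains. We know of no improvement of \eqref{FHT}, and of no result deciding whether \eqref{PPW} holds for $1<p<2$. One obstacle is that variables do not separate for $p\neq2$, so that even $\lambda_2(B_N)$ is not known explicitly.

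Our purpose is to show that \eqref{PPW} fails for every $p\in(1,2)$ when $N$ is large, and to find, for all $p>1$, the true dependence of the best bound on the dimension.

\subsection{Notations and preliminaries}

Unless stated otherwise, $c$ and $C$ denote positive constants which depend \emph{only on $p$} and may change from line to line. We write $p':=p/(p-1)$, $v^\pm:=\max\{\pm v,0\}$, and $\chi_E$ for the characteristic function of a set $E$. The unit sphere of $\R^N$ is denoted by $\Sp$, its surface measure by $\sigma$, and its gradient by $\nabla_\Sp$. For $y\in\R^N\setminus\{0\}$ we put $\hat y:=y/|y|$, and $\hat0:=0$.

Let $R(v):=\|\nabla v\|_p^p/\|v\|_p^p$. The variational eigenvalues of Dr\'abek and Robinson \cite{DR} are
\begin{equation}\label{lambdak}
\lambda_k(\Omega):=\inf\Big\{\max_{z\in S^{k-1}}R(h(z)):~ h\in C\big(S^{k-1},\W(\Omega)\setminus\{0\}\big)\text{ is odd}\Big\},
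\end{equation}
where $S^{k-1}$ is the unit sphere of $\R^k$. The eigenvalue $\lambda_1=\min R$ is simple and has a positive eigenfunction, which is $C^1$ in $\Omega$ \cite{Lin}. The number $\lambda_2$ is the least eigenvalue of \eqref{EV} above $\lambda_1$, see \cite{AT,CFG}. Each corresponding eigenfunction $v$ changes sign, and $R(v^+)=R(v^-)=\lambda_2$. Consequently (cf.\ \cite[Proposition~4.2]{VB}),
\begin{equation}\label{nodal}
\lambda_2(\Omega)=\min\big\{\max\{R(v^+),R(v^-)\}:~ v\in\W(\Omega),\ v^\pm\not\equiv0\big\}.
\end{equation}

The letter $u$ always stands for the positive first eigenfunction with $\|u\|_p=1$. We set
\[
d\mu:=u^p\,dx,\qquad \xi:=\frac{\nabla u}u,\qquad H(v):=\|\nabla v\|_p^p-\lambda_1\|v\|_p^p .
\]
Thus $\mu$ is a probability measure and $\int|\xi|^p\,d\mu=\lambda_1$. Finally, we introduce the \emph{relative gap} and its supremum:
\[
G(\Omega):=\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}-1,
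\qquad
G_N:=\sup\{G(\Omega):~\Omega\subset\R^N\text{ is a bounded domain}\}.
\]
In these terms, \eqref{PPW} says that $G_N=G(B_N)$.

\subsection{Main results}\label{subsec:main}

The first result disproves \eqref{PPW} in the whole singular range of exponents.

\begin{theorem}\label{thm:counter}
Let $1<p<2$. There are $c,C,N_0>0$, depending only on $p$, with the following property. For every $N\geq N_0$ one can remove from $B_N$ finitely many disjoint closed balls so that the remaining smooth domain $\Omega_N$ satisfies
\[
G(\Omega_N)\geq cN^{-p/2}>\frac CN\geq G(B_N).
\]
\end{theorem}

For smaller exponents there is an explicit radial counterexample.

\begin{theorem}\label{thm:shell}
Let $1<p\leq3/2$ and $A_N:=\{x\in\R^N:~1-1/N<|x|<1\}$. Then $G(A_N)/G(B_N)\to\infty$ as $N\to\infty$.
\end{theorem}

We turn to upper bounds. For $k=2$, $p\neq2$ and large $N$, the next theorem improves both estimates in \eqref{FHT}.

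\begin{theorem}\label{thm:upper}
Let $\Omega\subset\R^N$ be a bounded domain, $2\leq k\leq N+1$, and $n:=N+2-k$.
\begin{itemize}
\item[\rm(i)] If $1<p\leq2$, then $\lambda_k(\Omega)/\lambda_1(\Omega)\leq1+4p^pn^{-p/2}$.
\item[\rm(ii)] If $p\geq2$ and $K>2p$, then $\lambda_k(\Omega)/\lambda_1(\Omega)\leq1+K/n$, provided $n\geq n_0(p,K)$.
\end{itemize}
\end{theorem}

For $k=2$, the exponent in (i) and the constant $2p$ in (ii) are optimal.

\begin{theorem}\label{thm:asympt}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] If $1<p<2$, then $cN^{-p/2}\leq G_N\leq4p^pN^{-p/2}$ for all $N\geq N_0(p)$.
\item[\rm(ii)] If $p\geq2$, then $\lim\limits_{N\to\infty}NG_N=\lim\limits_{N\to\infty}NG(B_N)=2p$.
\end{itemize}
In particular, $G(B_N)/G_N$ tends to $0$ if $p<2$ and to $1$ if $p\geq2$.
\end{theorem}

Let us describe informally what causes the difference. In high dimensions the mass of an eigenfunction of the ball lies where the radial frequency is of order $N$, while a change of sign requires an angular frequency of order $\sqrt N$. Its cost is therefore $(N^2+N)^{p/2}-N^p\approx N^{p-1}$. In a region where the first eigenfunction is \emph{constant}, the cost is $N^{p/2}$, which is larger exactly when $p<2$. We create such a region by means of small holes.

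We do not compute $N_0(p)$, nor the best constants in Theorem~\ref{thm:asympt}~(i). Theorem~\ref{thm:asympt}~(ii) is asymptotic and does not assert \eqref{PPW} in any fixed dimension.

Section~\ref{sec:upper} contains the upper bounds, which come from suitable odd spheres of test functions. Section~\ref{sec:ball} is devoted to the ball, and Section~\ref{sec:counter} to domains with a large gap. The main theorems are deduced in Section~\ref{sec:proofs}. Some elementary vector inequalities are checked in Appendix~A, and Appendix~B gives the homogenization argument.

\section{Upper bounds in arbitrary domains}\label{sec:upper}

As in \cite{PPW,FHT}, the test functions are products of $u$ with functions of one linear coordinate. The gain comes from the choice of the directions and, for $p>2$, of the profile.

\subsection{Auxiliary results}

For $y,z\in\R^N$ define
\[
D(y,z):=|y+z|^p-|y|^p-p|y|^{p-2}y\cdot z\geq0 .
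\]
The following estimates are of a standard type, see Appendix~A.

\begin{lemma}\label{lem:D}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] If $p\leq2$, then $D(y,z)\leq2^{2-p}|z|^p$, and $D(y,z)\leq C|y|^{p-2}|z|^2$ for $y\neq0$.
\item[\rm(ii)] If $p\geq2$, then for every $\varepsilon>0$ there is $C_\varepsilon=C_\varepsilon(p)\geq0$, equal to zero for $p=2$, such that
\[
c|y|^{p-2}|z|^2\leq D(y,z)\leq\frac p2|y|^{p-2}\big((1+\varepsilon)|z|^2+(p-2)(\hat y\cdot z)^2\big)+C_\varepsilon|z|^p .
\]
\end{itemize}
\end{lemma}

The next lemma is the integrated Picone identity, cf.\ \cite{AH,PTT}.

\begin{lemma}\label{lem:picone}
Let $v\in\W(\Omega)$ and $f:=v/u$. Then
\[
H(v)\geq\int D(f\xi,\nabla f)\,d\mu ,
\]
and equality holds if $f$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $f$ be Lipschitz. Testing the equation for $u$ with $u|f|^p$, we find
\[
\lambda_1\|uf\|_p^p=\int_\Omega\big(|f\nabla u|^p+p|f\nabla u|^{p-2}f\nabla u\cdot u\nabla f\big)\,dx .
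\]
Subtraction from $\int_\Omega|f\nabla u+u\nabla f|^p\,dx$ gives the equality. For general $v$, take $v_j\in C_c^\infty(\Omega)$ converging to $v$ in $\W(\Omega)$, with $v_j\to v$ and $\nabla v_j\to\nabla v$ a.e. The functions $v_j/u$ are Lipschitz, and Fatou's lemma applies.
\end{proof}

We need two more observations. Since $u^p\in W_0^{1,1}(\Omega)$, for each unit vector $e$ and each Lipschitz $\phi\colon\R\to\R$ we have
\begin{equation}\label{ibp}
\int\phi'(x\cdot e)\,d\mu=-p\int\phi(x\cdot e)\,(\xi\cdot e)\,d\mu .
\end{equation}
Further, let $M$ be a nonnegative quadratic form on $\R^N$, let $2\leq k\leq N+1$, and let $L$ be the $(k-1)$-dimensional space spanned by eigenvectors of its $k-1$ smallest eigenvalues. The largest of these does not exceed any of the $n=N+2-k$ largest eigenvalues. Hence
\begin{equation}\label{trace}
M(e)\leq\frac{\operatorname{tr}M}n\quad\text{for all unit vectors } e\in L .
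\end{equation}

\subsection{Construction of odd spheres}

Eigenvalue ratios are scale invariant, so in this subsection we assume that $\lambda_1=1$. Then $\int|\xi|^s\,d\mu\leq1$ for all $s\in[0,p]$. The numbers $k$ and $n$ are as above.

\begin{proposition}\label{prop:up1}
If $1<p\leq2$, then $\lambda_k\leq1+4p^pn^{-p/2}$.
\end{proposition}

\begin{proof}
Consider $M(e):=\int|\xi|(\hat\xi\cdot e)^2\,d\mu$, whose trace is at most $1$, and take $L$ as in \eqref{trace}. Let $e\in L$ be a unit vector, $b\in\R$, and $\ell(x):=x\cdot e+b$. By the Cauchy--Schwarz inequality, $\int|\xi\cdot e|\,d\mu\leq n^{-1/2}$. For $s>0$, apply \eqref{ibp} to the truncation $\phi(t)$ of $t+b$ at the levels $\pm s$. This gives $\mu(\{|\ell|<s\})\leq psn^{-1/2}$, and so
\[
\Big(\int|\ell|^p\,d\mu\Big)^{1/p}\geq\int|\ell|\,d\mu\geq\int_0^\infty\big(1-psn^{-1/2}\big)^+\,ds=\frac{\sqrt n}{2p}.
\]
Lemmas~\ref{lem:picone} and \ref{lem:D}~(i) yield $H(u\ell)\leq2^{2-p}$. Therefore $R(u\ell)\leq1+4p^pn^{-p/2}$. Since also $R(u)=1$, the same bound holds for all nonzero elements of the $k$-dimensional space $\{u(x)(x\cdot y+b):~y\in L,\ b\in\R\}$. It remains to use \eqref{lambdak}.
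\end{proof}

\begin{proposition}\label{prop:up2}
If $p\geq2$ and $K>2p$, then $\lambda_k\leq1+K/n$ for $n\geq n_0(p,K)$.
\end{proposition}

\begin{proof}
Fix $\varepsilon\in(0,1)$ with $2p(1+\varepsilon)^2<K$. The form
\[
M(e):=\int(\xi\cdot e)^2\,d\mu+\varepsilon\int|\xi|^{p-2}(\hat\xi\cdot e)^2\,d\mu
\]
has trace at most $1+\varepsilon$. By \eqref{trace}, each unit vector $e\in L$ satisfies
\begin{equation}\label{good}
\int(\xi\cdot e)^2\,d\mu\leq\frac{1+\varepsilon}n,
\qquad
\int|\xi|^{p-2}(\hat\xi\cdot e)^2\,d\mu\leq\frac2{\varepsilon n}.
\end{equation}
For $\tau\geq0$ let
\[
f_\tau(t):=\big((|t|+\tau)^{2/p}-\tau^{2/p}\big)\sgn t .
\]
If $\tau>0$, then $f_\tau'(t)=\frac2p(|t|+\tau)^{2/p-1}$, and hence
\begin{equation}\label{profile}
|f_\tau|^{p-2}(f_\tau')^2\leq\frac4{p^2},\qquad |f_\tau'|^p\leq\tau^{2-p},\qquad |f_\tau(t)|\geq|t|^{2/p}-\tau^{2/p}.
\end{equation}

Put $\tau:=n^{1/4}$, and let $\ell(x):=x\cdot e+b$ with a unit vector $e\in L$ and $b\in\R$. Combining Lemmas~\ref{lem:picone} and \ref{lem:D}~(ii) with \eqref{good} and \eqref{profile}, we get
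\[
H(uf_\tau(\ell))\leq\frac2p\Big(1+\varepsilon+\frac{2(p-2)}{\varepsilon n}\Big)+C_\varepsilon\tau^{2-p}=\frac2p(1+\varepsilon)+o(1).
\]
Here and in the rest of the proof, $o(1)$ depends only on $p,\varepsilon,n$ and vanishes as $n\to\infty$. Next, \eqref{ibp} with $\phi(t)=t+b$ and \eqref{good} give $\int\ell^2\,d\mu\geq n/(p^2(1+\varepsilon))$. Since $\tau^2=\sqrt n$, the last inequality in \eqref{profile} and Minkowski's inequality imply, for large $n$,
\[
\int|f_\tau(\ell)|^p\,d\mu\geq\Big(\Big(\int\ell^2\,d\mu\Big)^{1/p}-\tau^{2/p}\Big)^p\geq\frac{(1-o(1))\,n}{p^2(1+\varepsilon)} .
\]
Thus $R(uf_\tau(\ell))\leq1+K/n$ for $n\geq n_0(p,K)$.

On the unit sphere of $L\times\R$ define
\[
h(y,b)(x):=u(x)\,f_{\tau|y|}(x\cdot y+b).
\]
The functions $f_s(t)$ and $f_s'(t)$ are jointly continuous on $\{s\geq0\}\setminus\{(0,0)\}$, and the pair $(\tau|y|,x\cdot y+b)$ never vanishes. Hence $h$ is an odd continuous map into $\W(\Omega)\setminus\{0\}$. If $y=0$, then $h=\pm u$. If $y\neq0$, then $h=|y|^{2/p}uf_\tau(x\cdot\hat y+b/|y|)$. The claim follows from \eqref{lambdak}.
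\end{proof}

\section{The relative gap of the ball}\label{sec:ball}

In this section $\Omega=B_N$, $r=|x|$, and $\kappa:=N/p$.

\subsection{Preliminary analysis}

Being unique, $u$ is radial, and the equation gives
\begin{equation}\label{radial}
u'<0,\qquad r^{N-1}|u'(r)|^{p-1}=\lambda_1\int_0^ru(s)^{p-1}s^{N-1}\,ds\quad\text{for } r\in(0,1).
\end{equation}
We keep the symbol $\mu$ for the distribution of $r$ under $\mu$.

Let $a\geq0$ be a Lipschitz function on $[0,1]$ such that $a(1)=0$ and $d\nu:=a^pr^{N-1}dr$ is a probability measure. Integration by parts gives $N=-p\int_0^1a^{p-1}a'r^N\,dr$, and so
\begin{equation}\label{uncert}
\int r\eta\,d\nu\geq1,\qquad\text{where }\ \eta:=\frac{|a'|}{\kappa a}\ \text{ on }\{a>0\}.
\end{equation}

\begin{lemma}\label{lem:ball}
The following assertions hold:
\begin{itemize}
\item[\rm(i)] $\int r^{p'}d\mu\geq(\kappa^p/\lambda_1)^{1/(p-1)}$, and in particular $\lambda_1\geq\kappa^p$;
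\item[\rm(ii)] $|\xi|^{p-1}\geq\lambda_1r/N$;
\item[\rm(iii)] $r|\xi|$ is a nondecreasing function of $r$;
\item[\rm(iv)] if $p\geq2$, then $\lambda_1\leq\kappa^p(1+CN^{-2/3})$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) follows from \eqref{uncert} with $\nu=\mu$, $\eta=|\xi|/\kappa$, and H\"older's inequality, as in \cite[Lemma~3]{FHT}. Assertion (ii) follows from \eqref{radial}, since $u$ decreases.

(iii) The function $Y:=(r|\xi|)^{p-1}$ is positive and smooth on $(0,1)$, and $Y(0+)=0$. By \eqref{radial},
\[
rY'=\lambda_1r^p+(p-1)Y^{p'}-(N-p)Y .
\]
At a zero of $Y'$ this gives $rY''=p\lambda_1r^{p-1}>0$. Thus $Y$ has no interior local maximum, and so it is nondecreasing.

(iv) Fix a nonzero $g\in C_c^\infty(0,1)$, $g\geq0$, and take the test function $r^{-\kappa}g(s)$, where $s=N^{2/3}\log(1/r)$. We obtain
\[
\lambda_1\int_0^1g^p\,ds\leq\kappa^p\int_0^1e^{psN^{-2/3}}\big|g+pN^{-1/3}g'\big|^p\,ds .
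\]
Now apply Taylor's formula and note that $\int_0^1g^{p-1}g'\,ds=0$.
\end{proof}

\subsection{The case $p\leq2$}

\begin{proposition}\label{prop:ball1}
If $1<p\leq2$, then $G(B_N)\leq C/N$.
\end{proposition}

\begin{proof}
Let $m:=\frac{2-p}{2(p-1)}\geq0$, $F:=x_1r^m$, and $f:=|F|^{2/p}\sgn F$. The function $f$ is Lipschitz and odd in $x_1$, so $\lambda_2\leq R(uf)$ by \eqref{nodal}. Almost everywhere,
\[
|f|^{p-2}|\nabla f|^2=\frac4{p^2}|\nabla F|^2\leq Cr^{2m},
\qquad
|\xi|^{p-2}\leq\Big(\frac N{\lambda_1r}\Big)^{2m},
\]
where we used Lemma~\ref{lem:ball}~(ii). Hence $H(uf)\leq C(N/\lambda_1)^{2m}$ by Lemmas~\ref{lem:picone} and \ref{lem:D}~(i). Since $2m+2=p'$, we also have $\|uf\|_p^p=\int F^2d\mu=N^{-1}\int r^{p'}d\mu$. Lemma~\ref{lem:ball}~(i) now yields
\[
\lambda_2-\lambda_1\leq CN\Big(\frac N{\lambda_1}\Big)^{\frac{2-p}{p-1}}\Big(\frac{\lambda_1}{N^p}\Big)^{\frac1{p-1}}=\frac{C\lambda_1}N. \qedhere
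\]
\end{proof}

\subsection{The case $p\geq2$}

We first show that a radial function whose quotient is close to $\lambda_1$ distributes its mass almost as $u$ does. Weighted Poincar\'e inequalities for $\mu$ serve a similar purpose in \cite{CH,YZ}.

\begin{lemma}\label{lem:TV}
Let $p\geq2$, and let $a=a_N$ and $\nu=\nu_N$ be as in \eqref{uncert}. If $\int_0^1|a'|^pr^{N-1}dr\leq\lambda_1(1+C/N)$, then the total variation of $\nu-\mu$ tends to zero as $N\to\infty$.
\end{lemma}

\begin{proof}
Write $d\nu=F^2d\mu$, where $F$ is a positive multiple of $(a/u)^{p/2}$. Apply Lemmas~\ref{lem:picone} and \ref{lem:D}~(ii) to the multiple of $a(|x|)$ with unit $L^p$-norm. In view of Lemma~\ref{lem:ball}~(iv), we get
\[
\int|\xi|^{p-2}(F')^2\,d\mu\leq C\lambda_1/N\leq CN^{p-1}.
\]
By Lemma~\ref{lem:ball}~(i) and (ii), $|\xi|^{p-2}\geq cN^{p-2}r^{(p-2)/(p-1)}\geq cN^{p-2}r^2$. Therefore
\begin{equation}\label{Fenergy}
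\int(rF')^2\,d\mu\leq CN .
\end{equation}

In the variable $t=\log(1/r)$, the measure $\mu$ has a density $\psi$ on $(0,\infty)$ with $(\log\psi)'=pr|\xi|-N$. By Lemma~\ref{lem:ball}~(iii), $\psi$ is log-concave. A log-concave density is a concave function of its distribution function $\Psi$, so $\psi\geq(\sup\psi)\min\{\Psi,1-\Psi\}$. Cheeger's inequality then gives (cf.\ \cite{SB})
\begin{equation}\label{poinc}
\Var_\mu F\leq\frac4{(\sup\psi)^2}\int\Big(\frac{dF}{dt}\Big)^2d\mu .
\end{equation}
Lemma~\ref{lem:ball}~(i) and (iv) show that $\int(1-e^{-p't})\psi\,dt\leq CN^{-2/3}$. For large $N$, Markov's inequality places at least half of the mass in an interval $(0,CN^{-2/3})$. Hence $\sup\psi\geq cN^{2/3}$. Since $dF/dt=-rF'$, it follows from \eqref{Fenergy} and \eqref{poinc} that $\Var_\mu F\leq CN^{-1/3}$. As $F\geq0$ and $\int F^2d\mu=1$, we conclude that $\int(F-1)^2d\mu\to0$, and hence $\int|F^2-1|\,d\mu\to0$.
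\end{proof}

We will use the theorem of Friedland and Hayman \cite{FH}: if two disjoint nonempty open subsets of $\Sp$ have first Dirichlet eigenvalues $\alpha_\pm(\alpha_\pm+N-2)$ of the Laplace--Beltrami operator, with $\alpha_\pm>0$, then $\alpha_++\alpha_-\geq2$. Since $\alpha(\alpha+N-2)\geq N-1+N(\alpha-1)$, the sum of these two eigenvalues is at least $2(N-1)$.

\begin{proposition}\label{prop:ball2}
If $p\geq2$, then $\liminf\limits_{N\to\infty}NG(B_N)\geq2p$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:up2} and Lemma~\ref{lem:ball}, for large $N$ we have
\begin{equation}\label{close}
\lambda_2\leq\lambda_1(1+C/N),\qquad \lambda_1=(1+o(1))\kappa^p .
\end{equation}
Let $v$ be a second eigenfunction. It belongs to $C^1(\overline{B_N})$ by \cite{Lieb}. Put $h_\pm:=v^\pm/\|v^\pm\|_p$ and
\begin{equation}\label{means}
a_\pm(r):=\Big(\int_\Sp h_\pm(r\omega)^p\,d\sigma(\omega)\Big)^{1/p}.
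\end{equation}
These functions are Lipschitz. Let $\nu_\pm$ and $\eta_\pm$ be associated with them as in \eqref{uncert}. Define
\[
q_\pm(r):=\min\Big\{2(N-1),\ a_\pm(r)^{-p}\int_\Sp\big|\nabla_\Sp\big(h_\pm(r\,\cdot)^{p/2}\big)\big|^2d\sigma\Big\},
\]
with $q_\pm(r):=2(N-1)$ if $a_\pm(r)=0$. The Friedland--Hayman theorem gives
\begin{equation}\label{FHq}
q_+(r)+q_-(r)\geq2(N-1)\quad\text{for all } r\in(0,1).
\end{equation}

We omit the index $\pm$ for the moment. If $a(r)>0$, then $a^{-p}h^p\,d\sigma$ is a probability measure on $\Sp$. For a.e.\ such $r$, the mean of $\partial_rh/h$ with respect to this measure is $a'/a$, and the mean of $|\nabla_\Sp h|^2/h^2$ is at least $4q/p^2$. Since $r\leq1$ and $p/2\geq1$, Jensen's inequality and convexity yield
\[
\int_\Sp|\nabla h|^p\,d\sigma\geq a^p\Big(\kappa^2\eta^2+\frac{4q}{p^2}\Big)^{p/2}\geq|a'|^p+\frac2p\kappa^{p-2}q\,\eta^{p-2}a^p .
\]
Integration in $r$ leads to
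\begin{equation}\label{split}
\lambda_2\geq\int_0^1|a'|^pr^{N-1}dr+\frac2p\kappa^{p-2}\int q\,\eta^{p-2}\,d\nu\geq\lambda_1+\frac2p\kappa^{p-2}\int q\,\eta^{p-2}\,d\nu .
\end{equation}
In particular, $\kappa^p\int\eta^p\,d\nu=\int_0^1|a'|^pr^{N-1}dr\leq\lambda_2$. By \eqref{close}, Lemma~\ref{lem:TV} applies to $a$. Moreover, by \eqref{uncert} and \eqref{close},
\[
\int(\eta-1)^2\,d\nu\leq(\lambda_2/\kappa^p)^{2/p}-1\to0 .
\]
Since $0\leq q\leq2N$, these two facts imply
\[
\int q\,\eta^{p-2}\,d\nu\geq\int q\,d\nu-o(N)\geq\int q\,d\mu-o(N).
\]
Adding \eqref{split} for both signs and using \eqref{FHq}, we arrive at
\[
\lambda_2-\lambda_1\geq\frac2p\kappa^{p-2}(N-o(N))=\frac{2p-o(1)}N\,\lambda_1. \qedhere
\]
\end{proof}

\section{Domains with a large relative gap}\label{sec:counter}

Throughout this section, $1<p<2$ and $N\geq3$. We use the stretched variable and the weight
\[
t:=N(1-r)\in(0,N),\qquad w_N(t):=(1-t/N)^{N-1}.
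\]
Primes now denote derivatives in $t$. Note that $w_N(t)\to e^{-t}$ uniformly on bounded intervals.

\subsection{Reduction to one dimension}

Let $h_\pm\in\W(B_N)\setminus\{0\}$ be nonnegative, with $h_+h_-=0$ a.e. We call $(h_+,h_-)$ a \emph{disjoint pair}. Its \emph{profiles} $a_\pm$ are the functions \eqref{means}, written in the variable $t$ and multiplied by constants so that $\int_0^Na_\pm^pw_N\,dt=1$. They are locally absolutely continuous on $[0,N)$ and vanish at $t=0$.

\begin{lemma}\label{lem:reduction}
There is $c_0=c_0(p)>0$ such that for every disjoint pair one can find measurable sets $E_\pm$, covering $(0,N)$ up to a null set, for which
\[
N^{-p}R(h_\pm)\geq\int_0^N\Big((a_\pm')^2+\frac{c_0}N\chi_{E_\pm}a_\pm^2\Big)^{p/2}w_N\,dt .
\]
\end{lemma}

\begin{proof}
Let $E_\pm$ consist of those $t$ for which $\sigma(\{\omega:~h_\pm(r\omega)>0\})\leq\sigma(\Sp)/2$. Almost every $t$ lies in $E_+\cup E_-$. We again omit the index $\pm$.

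By the isoperimetric inequality on $\Sp$, among sets of at most half measure the ratio of perimeter to measure is least for a hemisphere. This least value is $2\Gamma(\frac N2)/(\sqrt\pi\,\Gamma(\frac{N-1}2))\geq c\sqrt N$. For a.e.\ $t\in E$, the coarea formula and H\"older's inequality therefore give
\[
c\sqrt N\int_\Sp h^p\,d\sigma\leq\int_\Sp|\nabla_\Sp(h^p)|\,d\sigma\leq p\,\|h\|_{L^p(\Sp)}^{p-1}\|\nabla_\Sp h\|_{L^p(\Sp)} .
\]
That is, $\|\nabla_\Sp h\|_{L^p(\Sp)}^2\geq c_0N\|h\|_{L^p(\Sp)}^2$ on $E$. Since $r\leq1$, the reverse Minkowski inequality with the exponent $p/2<1$ shows that
\[
\int_\Sp|\nabla h|^p\,d\sigma\geq\Big(N^2\|\partial_th\|_{L^p(\Sp)}^2+\|\nabla_\Sp h\|_{L^p(\Sp)}^2\Big)^{p/2}.
\]
Finally, $\|\partial_th\|_{L^p(\Sp)}\geq\big|\partial_t\|h\|_{L^p(\Sp)}\big|$. Integration against $w_N\,dt$ completes the proof.
\end{proof}

\subsection{Spherical shells}

\begin{proposition}\label{prop:shell}
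If $1<p\leq3/2$, then $NG(A_N)\to\infty$ as $N\to\infty$.
\end{proposition}

\begin{proof}
The first eigenfunction of $A_N$ is radial, so $\lambda_1(A_N)=N^p\Lambda_N$, where
\[
\Lambda_N:=\min\Big\{\int_0^1|a'|^pw_N\,dt:~a\in\W(0,1),\ \int_0^1|a|^pw_N\,dt=1\Big\}.
\]
These numbers converge to the analogous minimum $\Lambda$ with the weight $e^{-t}$. The limit problem has a unique nonnegative minimizer $g$, and $g>0$ in $(0,1)$.

Assume that $NG(A_N)$ is bounded along a subsequence. Let $(h_+,h_-)$ be formed by the positive and negative parts of a second eigenfunction of $A_N$, extended by zero. By Lemma~\ref{lem:reduction}, the profiles satisfy $\int_0^1|a_\pm'|^pw_N\,dt\to\Lambda$. Every weak limit of $a_\pm$ in $\W(0,1)$ is thus equal to $g$, and the convergence is strong by uniform convexity. Passing to a further subsequence, we have $a_\pm\to g$ uniformly and $a_\pm'\to g'$ a.e. Put
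\[
\Phi_\pm:=N\Big[\Big((a_\pm')^2+\frac{c_0}Na_\pm^2\Big)^{p/2}-|a_\pm'|^p\Big]\geq0 .
\]
Lemma~\ref{lem:reduction} and the definition of $\Lambda_N$ give $\int_{E_\pm\cap(0,1)}\Phi_\pm w_N\,dt\leq N\Lambda_NG(A_N)$. Hence $\int_0^1\min\{\Phi_+,\Phi_-\}\,w_N\,dt$ stays bounded.

The Euler--Lagrange equation $(e^{-t}|g'|^{p-2}g')'=-\Lambda e^{-t}g^{p-1}$ shows that $g'$ has exactly one zero $t_0\in(0,1)$, and that $|g'(t)|\leq C|t-t_0|^{1/(p-1)}$. In particular, $\Phi_\pm\to\frac p2c_0|g'|^{p-2}g^2$ a.e. By Fatou's lemma, $|g'|^{p-2}g^2$ is integrable. Near $t_0$, however, this function is at least $c|t-t_0|^{-(2-p)/(p-1)}$, and $(2-p)/(p-1)\geq1$. We have reached a contradiction.
\end{proof}

\subsection{A potential with a flat ground state}

To treat all $p<2$, we replace the critical sphere of the shell by a whole region of critical points. Let
\[
\Lambda_N^*:=\min\Big\{\int_0^1|a'|^pw_N\,dt:~a\in W^{1,p}(0,1),\ a(0)=0,\ \int_0^1|a|^pw_N\,dt=1\Big\}.
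\]
Then $\Lambda_N^*\to\Lambda^*>0$, where $\Lambda^*$ is the same minimum with the weight $e^{-t}$. Set
\[
V:=N^p\Lambda_N^*,\qquad B':=\{|x|<1-1/N\},\qquad
\mathcal E(h):=\int_{B_N}|\nabla h|^p\,dx+V\int_{B'}|h|^p\,dx .
\]
Regard a nonnegative minimizer for $\Lambda_N^*$ as a radial function on $A_N$, and extend it continuously by a constant to $B'$. The resulting function $U\in\W(B_N)$ satisfies
\begin{equation}\label{U}
\mathcal E(U)=V\|U\|_p^p .
\end{equation}

\begin{proposition}\label{prop:flat}
There are $c_1,N_1>0$, depending only on $p$, such that for $N\geq N_1$ every disjoint pair satisfies
\[
\max\Big\{\frac{\mathcal E(h_+)}{\|h_+\|_p^p},\frac{\mathcal E(h_-)}{\|h_-\|_p^p}\Big\}\geq\big(1+c_1N^{-p/2}\big)V .
\]
\end{proposition}

\begin{proof}
If not, then along a sequence $N\to\infty$ there are disjoint pairs for which both quotients are at most $(1+o(N^{-p/2}))V$. The potential term cancels $V\int_{B'}h_\pm^p\,dx$, so Lemma~\ref{lem:reduction} gives
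\begin{equation}\label{two}
\int_0^1\big(|a_\pm'|^p-\Lambda_N^*a_\pm^p\big)w_N\,dt+\int_1^N\Big((a_\pm')^2+\frac{c_0}N\chi_{E_\pm}a_\pm^2\Big)^{p/2}w_N\,dt\leq o(N^{-p/2}).
\end{equation}
Both integrals are nonnegative, and therefore each of them is $o(N^{-p/2})$.

Let us check that the mass cannot escape to large $t$. The function $W(t):=(1-t/N)^N$ satisfies $W'=-w_N$ and $0\leq W\leq w_N\leq1$. We integrate by parts over $(1,T)$, discard the nonpositive term at $T$, and let $T\to N$. This yields
\[
\int_1^Na_\pm^pw_N\,dt\leq a_\pm(1)^p+p\int_1^Na_\pm^{p-1}|a_\pm'|w_N\,dt=a_\pm(1)^p+o(1),
\]
where we used H\"older's inequality and \eqref{two}. By the normalization of the profiles,
\begin{equation}\label{mass}
\int_0^1a_\pm^pw_N\,dt+a_\pm(1)^p\geq1-o(1).
\end{equation}

By \eqref{two}, the functions $a_\pm$ are bounded in $W^{1,p}(0,2)$. Along a subsequence they converge weakly in this space, and uniformly on $[0,2]$, to some $g_\pm\geq0$ with $g_\pm(0)=0$. Passing to the limit in \eqref{two}, we see that $g_\pm$ are constant on $[1,2]$ and that
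\[
\int_0^1|g_\pm'|^pe^{-t}\,dt\leq\Lambda^*\int_0^1g_\pm^pe^{-t}\,dt .
\]
By \eqref{mass}, neither of them vanishes identically on $[0,1]$. Hence they are multiples of minimizers for $\Lambda^*$. The Euler--Lagrange equation, with its natural boundary condition at $t=1$, reads
\[
e^{-t}|g_\pm'|^{p-2}g_\pm'=\Lambda^*\int_t^1g_\pm^{p-1}e^{-s}\,ds\geq0 .
\]
So $g_\pm$ are nondecreasing, and $g_\pm(1)>0$. Consequently, there is $d>0$ such that $a_\pm\geq d$ on $[1,2]$ for all large $N$ in the subsequence. Since $E_+$ and $E_-$ cover $(1,2)$, the sum of the two inequalities \eqref{two} gives
\[
\Big(\frac{c_0}N\Big)^{p/2}d^p\int_1^2w_N\,dt\leq o(N^{-p/2}),
\]
which is impossible.
\end{proof}

The potential $V\chi_{B'}$ can be imitated by small holes. This is the ``strange term'' of Cioranescu and Murat \cite{CM}; see \cite{AnBr} for the nonlinear theory. The version we need is proved in Appendix~B.

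\begin{lemma}\label{lem:holes}
Fix $N\geq3$. For small $\delta>0$ there are domains $\Omega_\delta$, each obtained from $B_N$ by removing finitely many disjoint closed balls contained in $B'$, such that the following hold:
\begin{itemize}
\item[\rm(i)] $\limsup\limits_{\delta\to0}\lambda_1(\Omega_\delta)\leq V$;
\item[\rm(ii)] if $h_\delta\in\W(\Omega_\delta)$, extended by zero, converge weakly in $\W(B_N)$ to $h$ along a sequence $\delta\to0$, then $\liminf\|\nabla h_\delta\|_p^p\geq\mathcal E(h)$.
\end{itemize}
\end{lemma}

\section{Proofs of the main results}\label{sec:proofs}

We now assemble the statements of Subsection~\ref{subsec:main}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Fix $N\geq\max\{N_1,3\}$ and let $\Omega_\delta$ be given by Lemma~\ref{lem:holes}. We claim that
\begin{equation}\label{l2}
\liminf_{\delta\to0}\lambda_2(\Omega_\delta)\geq\big(1+c_1N^{-p/2}\big)V .
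\end{equation}
We may assume that the lower limit is finite, and we work along a sequence which realizes it. Let $v_\delta$ be a second eigenfunction of $\Omega_\delta$. The functions $h_{\delta,\pm}:=v_\delta^\pm/\|v_\delta^\pm\|_p$ satisfy $\|\nabla h_{\delta,\pm}\|_p^p=\lambda_2(\Omega_\delta)$. Up to a subsequence, they converge to some $h_\pm$ weakly in $\W(B_N)$, strongly in $L^p(B_N)$, and a.e. Then $(h_+,h_-)$ is a disjoint pair with $\|h_\pm\|_p=1$. Lemma~\ref{lem:holes}~(ii) and Proposition~\ref{prop:flat} give \eqref{l2}.

By \eqref{l2} and Lemma~\ref{lem:holes}~(i), $G(\Omega_\delta)\geq\frac12c_1N^{-p/2}$ for small $\delta$. We take such a domain as $\Omega_N$. By Proposition~\ref{prop:ball1}, $G(B_N)\leq C/N$, and this is less than $\frac12c_1N^{-p/2}$ for large $N$ because $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
Combine Propositions~\ref{prop:shell} and \ref{prop:ball1}.
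\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
After rescaling $\Omega$ so that $\lambda_1=1$, these are Propositions~\ref{prop:up1} and \ref{prop:up2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asympt}]
Assertion (i) follows from Theorem~\ref{thm:counter} and Theorem~\ref{thm:upper}~(i) with $k=2$, $n=N$. Theorem~\ref{thm:counter} also shows that $G(B_N)/G_N\to0$ for $p<2$. For $p\geq2$, Proposition~\ref{prop:ball2} and Theorem~\ref{thm:upper}~(ii) give
\[
2p\leq\liminf_{N\to\infty}NG(B_N)\leq\limsup_{N\to\infty}NG_N\leq2p .
\]
Since $G(B_N)\leq G_N$, both sequences converge to $2p$.
\end{proof}

\section*{Appendix A: Proof of Lemma~\ref{lem:D}}

All assertions involve only the plane spanned by $y$ and $z$, so the constants do not depend on $N$. We have
\[
D(y,z)=p\int_0^1\big(|y+sz|^{p-2}(y+sz)-|y|^{p-2}y\big)\cdot z\,ds=\int_0^1(1-s)\,Q_{y+sz}(z)\,ds ,
\]
where $Q_y(z):=p|y|^{p-2}\big(|z|^2+(p-2)(\hat y\cdot z)^2\big)$. The second formula will be used only when $p\geq2$ or $|z|<|y|$.

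(i) For $p\leq2$, the map $y\mapsto|y|^{p-2}y$ is H\"older continuous with exponent $p-1$ and constant $2^{2-p}$, see \cite{LinNotes}. The first formula then gives $D\leq2^{2-p}|z|^p$. If $|z|>|y|/2$, this implies the second estimate. If $|z|\leq|y|/2$, the second estimate follows from the second formula.

(ii) For $p=2$ we have $D=|z|^2$, so let $p>2$. By homogeneity and continuity of $Q$, there is $\vartheta=\vartheta(p,\varepsilon)>0$ such that for $|z|\leq\vartheta|y|$ the upper bound holds without its last term. If $|z|>\vartheta|y|$, then $D\leq C_\varepsilon|z|^p$ by the definition of $D$. For the lower bound, let $z\neq0$. The inequality $|y+sz|\geq|y|/2$ can fail only for $s\in(s_0,3s_0)$, where $s_0=|y|/(2|z|)$. This interval misses $[0,1/4]$ or $[3/4,1]$, and the second formula gives $D\geq c|y|^{p-2}|z|^2$. \qed

\section*{Appendix B: Proof of Lemma~\ref{lem:holes}}

Here $N$ is fixed, constants may depend on it, and limits are taken as $\delta\to0$. Let $\theta:=(N-p)/(p-1)$. Define $\varrho=\varrho(\delta)$ and $b=b(\delta)$ by
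\[
\sigma(\Sp)\,\theta^{p-1}\varrho^{N-p}=V\delta^N,\qquad b:=\delta^{1+\frac p{2N}} .
\]
Then $\varrho/b\to0$ and $b/\delta\to0$. Let $\mathcal Q$ be the family of closed cubes of the lattice $\delta\mathbb Z^N$ which lie in $B'$. Their total volume tends to $|B'|$. For $Q\in\mathcal Q$, let $x_Q$ be its centre and $T_Q\subset Q$ the ball of radius $b$ about $x_Q$. The measure of $T:=\bigcup T_Q$ tends to zero. We set
\[
\Omega_\delta:=B_N\setminus\bigcup_{Q\in\mathcal Q}\{|x-x_Q|\leq\varrho\}.
\]

(i) Let $\zeta$ be equal to $0$ in the holes, to $1$ outside $T$, and to
\[
\frac{\varrho^{-\theta}-|x-x_Q|^{-\theta}}{\varrho^{-\theta}-b^{-\theta}}\qquad\text{for }\varrho<|x-x_Q|<b .
\]
A direct computation gives
\[
\int_{T_Q}|\nabla\zeta|^p\,dx=\sigma(\Sp)\,\theta^{p-1}\big(\varrho^{-\theta}-b^{-\theta}\big)^{1-p}=(1+o(1))V\delta^N .
\]
The function $U$ is constant on $B'$. Hence $U\zeta\in\W(\Omega_\delta)$, $\|\nabla(U\zeta)\|_p^p\to\mathcal E(U)$, and $\|U\zeta\|_p\to\|U\|_p$. The claim follows from \eqref{U}.

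(ii) Since $|T|\to0$, the fields $(1-\chi_T)\nabla h_\delta$ converge weakly in $L^p$ to $\nabla h$. Thus
\[
\liminf\int_{B_N\setminus T}|\nabla h_\delta|^p\,dx\geq\int_{B_N}|\nabla h|^p\,dx .
\]
It remains to recover the potential term from $T$. The function $h_\delta$ vanishes in the holes, and $\int_\varrho^\infty r^{-(N-1)/(p-1)}dr=\varrho^{-\theta}/\theta$. H\"older's inequality along rays from $x_Q$ therefore gives
\[
\theta^{p-1}\varrho^{N-p}\int_\Sp|h_\delta(x_Q+s\omega)|^p\,d\sigma(\omega)\leq\int_{T_Q}|\nabla h_\delta|^p\,dx\qquad\text{for a.e.\ } s\in(0,b).
\]
Let $m_Q$ be the mean of $h_\delta$ over $T_Q$. Averaging in $s$ with the weight $s^{N-1}$ and using Jensen's inequality, we get $V\delta^N|m_Q|^p\leq\int_{T_Q}|\nabla h_\delta|^p\,dx$. Next, compare $m_Q$ with the mean of $h_\delta$ over $Q$ and apply the Poincar\'e inequality in $Q$. This gives
\[
\int_Q|h_\delta-m_Q|^p\,dx\leq C\Big(\frac\delta b\Big)^N\delta^p\int_Q|\nabla h_\delta|^p\,dx=C\delta^{p/2}\int_Q|\nabla h_\delta|^p\,dx .
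\]
Since $h_\delta\to h$ in $L^p(B_N)$, the step functions $\sum_Qm_Q\chi_Q$ converge in $L^p$ to $h\chi_{B'}$. Hence
\[
\liminf\int_T|\nabla h_\delta|^p\,dx\geq V\lim\sum_{Q\in\mathcal Q}\delta^N|m_Q|^p=V\int_{B'}|h|^p\,dx .
\]
Adding the two lower bounds proves (ii). \qed

\end{document}
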